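\documentclass[aps,pra,notitlepage,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\text{e}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\cO}{{\cal O}}
\newcommand{\sA}{\mathsf A}\newcommand{\sB}{\mathsf B}\newcommand{\sC}{\mathsf C}
\newcommand{\sd}{\mathsf d}\newcommand{\sr}{\mathsf r}\newcommand{\se}{\mathsf e}

\begin{document}
\title{A quantum simulation algorithm with additive precision scaling\\ and near-optimal use of diagonal evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Algorithms based on the permutation matrix representation or the interaction picture simulate a Hamiltonian for time $t$ at a cost set by its off-diagonal norm $\Gamma$. However, even the query-optimal ones evolve under the diagonal part at least $\Gamma t$ times, and their gate counts carry a multiplicative factor $\log(1/\epsilon)$, where $\epsilon$ is the error. We give an algorithm that keeps the optimal number of off-diagonal queries and uses only $\cO(t\sqrt{\Gamma\Delta E}+\log(1/\epsilon))$ diagonal evolutions when one off-diagonal transition changes the diagonal energy by at most $\Delta E\le\Gamma$. We prove that the term $t\sqrt{\Gamma\Delta E}$ is optimal. Larger $\Delta E$ costs a factor $\log(\Delta E/\Gamma)$. The precision dependence of the ancilla count and of the gate overhead per query also improves exponentially.
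\end{abstract}
\maketitle

\section{Introduction}

The cost of simulating quantum dynamics on a quantum computer depends on how the Hamiltonian is accessed. Product formulas~\cite{Lloyd,Trotter} use evolutions under its individual terms. The linear combination of unitaries (LCU) technique~\cite{Taylor} and quantum signal processing~\cite{QSP,GSLW} use an encoding of the whole operator, and the latter has an optimal cost in which time and precision enter additively. That cost is proportional to a norm of the entire Hamiltonian, including a diagonal part whose evolution is easy to implement.

The interaction picture~\cite{LW} and the permutation matrix representation (PMR)~\cite{KH21} replace this norm by the off-diagonal norm $\Gamma$. Our starting point is the algorithm of Kalev and Hen~\cite{KH}, who approximate the divided differences in the PMR series by sums of phases and obtain a circuit of CNOTs and controlled phases. It has $\cO(\Gamma t)$ steps. Each step applies both the diagonal evolution and the off-diagonal terms about $\log(\Gamma t/\epsilon)/\log\log(\Gamma t/\epsilon)$ times.

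Chen, Gao, Wang and Zhou~\cite{CGWZ} have since found a query-optimal algorithm for time-dependent Hamiltonians. Its gate count was reduced in Ref.~\cite{CGJ} and its ancilla count in Ref.~\cite{GJ}. In the interaction picture these algorithms access the off-diagonal part an optimal number of times, but two overheads remain. Every query invokes the diagonal evolution, which is often the most expensive part of the circuit. Every query also involves a time register of at least $\log(1/\epsilon)$ qubits, whose length multiplies the gate count. Reference~\cite{CGJ} asks whether the logarithmic gate overhead is necessary, and whether structure in the Hamiltonian can reduce the ancilla count.

In this work we reduce both overheads for all Hamiltonians in PMR form. The only structure we use is the bound $\Delta E$ on the energy change in one off-diagonal transition, which already appears in Ref.~\cite{KH}. In many-body systems $\Gamma$ is typically extensive and $\Delta E$ is not. We lower the leading number of diagonal evolutions from $\Gamma t$ times a logarithm to $t\sqrt{\Gamma\Delta E}$, a saving that is then polynomial in the system size, and we prove a matching lower bound. The algorithm has no fine time register.

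Several of our tools come from earlier work. The feedback construction is a transducer in the sense of Belovs, Jeffery and Yolcu~\cite{BJY}, who also showed how to call different oracles at different rates. Reference~\cite{CGWZ} reaches high precision by combining transducer runs of different lengths. Low~\cite{Low} combines query delays with analyticity to simulate sums of separately encoded terms with additive precision cost, and Ref.~\cite{An} applies transducers to LCU. These weighted costs depend on the norms of the terms, whereas ours does not involve the norm of the diagonal part. Correcting a product formula by an LCU is studied in Refs.~\cite{Zeng,Wang}. Our contribution is a representation of the PMR dynamics in which diagonal evolutions have small weight and time need not be finely discretized, together with the resulting upper and lower bounds.

Section~\ref{sec:pmr} fixes the representation and the cost model. Section~\ref{sec:algo} states the result, constructs the algorithm and derives its cost. Section~\ref{sec:ex} treats two physical models, and Sec.~\ref{sec:sum} concludes. The technical estimates and the lower bound are derived in the appendices.

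\section{Permutation matrix representation in a rotating frame\label{sec:pmr}}

A Hamiltonian in PMR form is
\begin{equation}
H=D_0+V,\qquad V=\sum_{i=1}^M D_iP_i ,
\end{equation}
where the $D_i$ are diagonal in the computational basis $\{\ket z\}$ and the $P_i$ permute this basis. Write $D_0\ket z=E_z\ket z$. We are given bounds $\Gamma_i\ge\|D_i\|$ and $\Delta E>0$ such that
\begin{equation}
|E_{P_iz}-E_z|\le\Delta E\quad\text{whenever}\quad D_iP_i\ket z\ne0 .
\end{equation}
As in Ref.~\cite{KH}, we set $\Gamma=\sum_i\Gamma_i$ and $\mu=\Delta E/\Gamma$. Nothing is assumed about $\|D_0\|$.

On an index register and the system, define
\begin{equation}
\ket g=\sum_i\sqrt{\Gamma_i/\Gamma}\,\ket i,\qquad
{\cal P}=\sum_i\ket i\bra i\otimes P_i,\qquad
{\cal S}=\sum_i\ket i\bra i\otimes D_iP_i/\Gamma_i .
\end{equation}
A unitary \emph{block encodes} an operator if its block with all ancillas in $\ket0$ equals that operator. We count two kinds of calls, each of which may be controlled by a qubit.
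\begin{itemize}
\item An \emph{off-diagonal call} is a preparation of $\ket g$, an application of ${\cal P}$, a block encoding of ${\cal S}$, or the inverse of one of these. It uses $n_a$ ancillas, including the index register, and $C_V\ge n_a$ gates.
\item A \emph{diagonal call} is an application of $\e^{-iD_0s}$ for a real number $s$ fixed in advance. It uses $C_D$ gates.
\end{itemize}
As in Refs.~\cite{KH,CGJ}, gates are arbitrary one- and two-qubit unitaries. If each $D_iP_i$ acts on a bounded number of qubits, then $C_V=\cO(M)$ and $n_a=\cO(\log 2M)$~\cite{Babbush}. If $D_0$ is a sum of bounded-weight Pauli-$Z$ strings, $C_D$ is proportional to their number.

The energy differences are the eigenvalues of the diagonal operator $\omega={\cal P}^\dagger D_0{\cal P}-D_0$, and
\begin{equation}\label{eq:omega}
\e^{i\omega s}={\cal P}^\dagger\e^{iD_0s}{\cal P}\e^{-iD_0s},\qquad
V(s):=\e^{iD_0s}V\e^{-iD_0s}=\Gamma\bra g{\cal S}\e^{i\omega s}\ket g .
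\end{equation}
If $s$ is proportional to an integer stored in $b$ qubits, $\e^{i\omega s}$ costs $2b$ diagonal calls and two off-diagonal calls.

We divide the evolution into $r$ steps of length $\Delta t=t/r$ and group them into \emph{frames} of $T$ steps. Restarting the interaction picture in each frame gives the exact identity
\begin{equation}\label{eq:frames}
\e^{-iHt}=\big(\e^{-iD_0T\Delta t}\,U_{T-1}\cdots U_0\big)^{r/T},\qquad
U_\ell={\cal T}\exp\Big(-i\int_{\ell\Delta t}^{(\ell+1)\Delta t}V(s)\,ds\Big).
\end{equation}

\section{The simulation algorithm\label{sec:algo}}

\subsection{Overview and summary of the algorithm}

Throughout, $\Gamma t\ge1$, $0<\epsilon\le1/10$, and
\begin{equation}
L=\ln(1/\epsilon),\qquad q_*=\Gamma t+\frac{L}{\ln(\e+L/(\Gamma t))} .
\end{equation}

\noindent\textbf{Main result.} \emph{There is a circuit $U_{\rm sim}$ such that $\|U_{\rm sim}\ket0\ket\psi-\ket0\e^{-iHt}\ket\psi\|\le\epsilon$ for every state $\ket\psi$. It makes $\cO(q_*)$ off-diagonal calls and $\cO(q_D)$ diagonal calls, where}
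\begin{equation}\label{eq:qD}
q_D=\begin{cases}t\sqrt{\Gamma\Delta E}+L,&\mu\le1,\\ q_*\log(2\mu)+L,&\mu>1.\end{cases}
\end{equation}
\emph{It uses $\cO(n_a+\log[(\Gamma+\Delta E)t]+\log L)$ ancillas, and its gate count is}
\begin{equation}\label{eq:gates}
\cO(q_*C_V+q_DC_D+G_{\rm aux}),\qquad G_{\rm aux}=(\Gamma t+L)\big(\log(\Gamma t)+\log^3L\big).
\end{equation}

Table~\ref{tab} compares these bounds with earlier ones for $\mu\le1$. For $\mu>1$, the factor $b_0$ in the earlier diagonal count is replaced by $\log(2\mu)$, which depends on neither $t$ nor $\epsilon$.

\begin{table}[h]
\caption{Asymptotic costs for $\mu\le1$. Here $Q_0=\log(\Gamma t/\epsilon)/\log\log(\Gamma t/\epsilon)$, $\kappa_0=\log(2+\mu\sqrt{\Gamma t/\epsilon})$ and $b_0=\log[\Gamma t(1+t\Delta E)/\epsilon]$. In the first row, a diagonal evolution with a register-valued duration is counted as one call. The second row applies the cited algorithms to $V(s)$, whose Lipschitz constant is at most $\Gamma\Delta E$, using Eq.~\eqref{eq:omega}. ``Other gates'' omits $\cO(C_V)$ gates per off-diagonal call.\label{tab}}
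\begin{ruledtabular}
\begin{tabular}{lllll}
&Off-diagonal calls&Diagonal calls&Other gates&Ancillas\\ \hline
Ref.~\cite{KH}&$\Gamma tQ_0$&$\Gamma tQ_0$&$\Gamma tQ_0\kappa_0$&$Q_0(M+\kappa_0)$\\
Refs.~\cite{CGWZ,CGJ,GJ}&$q_*$&$q_*b_0$&$q_*b_0$&$n_a+b_0$\\
This work&$q_*$&$t\sqrt{\Gamma\Delta E}+L$&$G_{\rm aux}$&$n_a+\log(\Gamma t)+\log L$
\end{tabular}
\end{ruledtabular}
\end{table}

The square root has a simple origin. Since $\|V(s)-V\|\le\Gamma\Delta E\,s$, the integrated deviation of $V(s)$ from $V$ is of order one over a frame of length $1/\sqrt{\Gamma\Delta E}$. Within a frame, only this deviation requires diagonal calls. An LCU for one frame therefore needs a constant number of them on average, although some of its branches need many more. The task is to build one fixed circuit that pays only the average.

We proceed in three stages. First we write the energy differences exactly as sums of phases (Sec.~\ref{sec:phases}). We then express $U_\ell$ through a linear system whose coefficients are all small (Sec.~\ref{sec:linear}). Finally we solve this system by a loop around an LCU, and let different branches advance at different speeds (Sec.~\ref{sec:lcu}).

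The parameters are as follows, where $\lfloor\cdot\rfloor_2$ and $\lceil\cdot\rceil_2$ round down and up to a power of two:
\begin{gather}
\rho=2\max\{1,L/(\Gamma t)\}^{1/6},\qquad
T=\big\lfloor\max\{1,\min\{\mu^{-1/2},\Gamma t/L\}\}\big\rfloor_2,\qquad
K=\lceil\max\{1,\mu\}\rceil_2,\nonumber\\
r=\big\lceil\Lambda(\rho^3\Gamma t+TL/\ln\rho)\big\rceil_2,\qquad
Q=\lceil\log_2(\Lambda r/\epsilon)\rceil_2 .\label{eq:par}
\end{gather}
Here $\Lambda$ is a sufficiently large absolute constant. The constants hidden in our norm and error estimates do not depend on it. Note that $T$ divides $r$, that $\mu T^2\le K$, and that $T=1$ or $K=1$. The two small parameters of the construction are
\begin{equation}\label{eq:small}
\alpha:=(\Gamma\Delta t)^{1/3}\le\frac1{\Lambda^{1/3}\rho},\qquad
\xi:=\frac{3T\Delta E\,\Delta t}{K}\le\frac{3}{\Lambda\rho^3T}.
\end{equation}

\subsection{Energy differences as exact linear combinations of phases\label{sec:phases}}

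Fourier series are a standard way to build functions of an operator from its exponentials~\cite{AGGW}. We need a series that is exact on an interval and has a very light tail. In Appendix~\ref{app:phases} we use a construction of Ingham~\cite{Ingham} to obtain explicit real coefficients $a_m$ such that
\begin{equation}\label{eq:F}
F(x):=\sum_{m\ge1}a_m\sin(mx)=x\quad(|x|\le1),\qquad
\sum_m|a_m|\le5,\qquad \sum_{m>m_\nu}|a_m|\le2^{-2^\nu},
\end{equation}
for all integers $\nu\ge1$, where $m_\nu=\nu^22^{\nu+1}$. Set $\theta=F(\omega/\Delta E)$. Then $\theta=\omega/\Delta E$ on every basis state $\ket i\ket z$ that ${\cal S}$ does not annihilate.

We split the series into \emph{levels}. Let $\nu_0=\lceil\log_2(4\log_2\rho)\rceil$. Level $1$ contains the terms with $m\le m_{\nu_0+1}$, and level $j\ge2$ contains those with $m_{\nu_0+j-1}<m\le m_{\nu_0+j}$. Write $\theta=\sum_{j\ge1}\theta_j$ accordingly, and let $v_j$ be the sum of $|a_m|$ over level $j$. By Eq.~\eqref{eq:F},
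\begin{equation}\label{eq:v}
\sum_{j\ge1}v_j\le5,\qquad \sum_{j'\ge j}v_{j'}\le\rho^{-2^{j+1}}\quad(j\ge2).
\end{equation}
The operator $\theta_j/v_j$ is an LCU of the phases $\e^{\pm im\omega/\Delta E}$ with total weight one. By Eq.~\eqref{eq:omega}, it can be block encoded with two off-diagonal calls and $\cO(\nu_0+j)$ diagonal calls. Preparing its coefficient state takes $\cO(m_{\nu_0+j})$ gates~\cite{SBM}.

\subsection{The short-time evolution as a linear system\label{sec:linear}}

We now derive a linear system for the Taylor coefficients of the evolving state, an idea also used in quantum differential equation solvers~\cite{BCOW}. Divide step $\ell$ into $K$ cells of length $\delta=\Delta t/K$. In cell $k\in\{0,\dots,K-1\}$ write $s=\ell\Delta t+k\delta+2\delta u$ with $0\le u\le1/2$. A function equal to $\sum_n\varphi_{k,n}u^n$ on cell $k$ is represented by the vector $K^{-1/2}\sum_{k,n}\ket{k,n}\varphi_{k,n}$.

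In this representation the constant function is $\ket{+,0}$, where $\ket+$ is uniform over $k$. Multiplication by $u$ is the shift $\hat u\ket n=\ket{n+1}$. Integration in $u$ is $\mathsf J\ket n=\ket{n+1}/(n+1)$, and evaluation at $u=1/2$ is $\bra\eta=\sum_n2^{-n}\bra n$. Hence the integral over the whole step is $2\Delta t\bra{+,\eta}\mathsf J$, and the integral from $\ell\Delta t$ to $s$ is $2\Delta t\,\mathsf L\mathsf J$, where
\begin{equation}
\mathsf L=\frac1K\Big(1+\sum_{k>k'}\ket k\bra{k'}\otimes\ket0\bra\eta\Big).
\end{equation}
By Eq.~\eqref{eq:omega}, multiplication by $V(s)/\Gamma$ is
\begin{equation}\label{eq:x}
{\cal V}=\bra g{\cal S}\e^{i\omega\delta\hat k}\e^{i\theta\hat x}\ket g,\qquad
\hat x=\Delta E(\ell\Delta t+2\delta\hat u)=\xi\Big(\frac{\ell}{3T}+\frac{2\hat u}{3T}\Big),
\end{equation}
where $\hat k\ket k=k\ket k$. The last equality uses that $K=1$ or $\ell=0$. In particular $\|\hat x\|\le\xi$. The integral form of the Schr\"odinger equation with initial state $\psi$ becomes
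\begin{equation}\label{eq:volterra}
\varphi=\ket{+,0}\psi-2i\alpha^3\mathsf L\mathsf J{\cal V}\varphi,\qquad
U_\ell\psi=\psi-2i\alpha^3\bra{+,\eta}\mathsf J{\cal V}\varphi .
\end{equation}
A square-summable solution $\varphi$ defines a convergent series on every cell, and so represents the unique solution of the Schr\"odinger equation.

To remove the exponential $\e^{i\theta\hat x}$, introduce unknowns $y=(y_*,y_0,y_1,\dots)$ obeying
\begin{align}
y_0&=\alpha\ket g\big(\ket{+,0}\psi+\alpha\mathsf Ly_*\big),\nonumber\\
p\,y_p&=2i\theta\hat x\,y_{p-1}\qquad(p\ge1),\label{eq:system}\\
\max\{\hat n,1\}\,y_*&=-2i\alpha\hat u\bra g{\cal S}\e^{i\omega\delta\hat k}\sum_{p\ge0}2^{-p}y_p ,\nonumber
\end{align}
where $\hat n\ket n=n\ket n$. Put $\varphi=\ket{+,0}\psi+\alpha\mathsf Ly_*$. The first two lines give $\sum_p2^{-p}y_p=\alpha\e^{i\theta\hat x}\ket g\varphi$. The third then gives $y_*=-2i\alpha^2\mathsf J{\cal V}\varphi$. Thus $\varphi$ solves Eq.~\eqref{eq:volterra}, and $U_\ell\psi=\psi+\sC y$ with $\sC y:=\alpha\bra{+,\eta}y_*$.

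Write Eq.~\eqref{eq:system} as $\sd y=\sA y+\sB\psi$, where the diagonal operator $\sd\ge1$ collects the integers on the left. Split $\sA=\sum_{j\ge0}\sA_j$. Here $\sA_0$ comes from the first and third lines, and $\sA_j$ for $j\ge1$ is the second line with $\theta_j$ in place of $\theta$. Then
\begin{equation}\label{eq:norms}
\|\sA_0\|,\|\sB\|,\|\sC\|=\cO(\alpha),\qquad \|\sA_j\|\le w_j:=2\xi v_j\quad(j\ge1).
\end{equation}
For large $\Lambda$ we have $\|\sA\|\le1/2$. The system therefore has a unique solution, and
\begin{equation}\label{eq:exact}
U_\ell=1+\sC(\sd-\sA)^{-1}\sB .
\end{equation}

So far nothing has been approximated. We now keep only $n,p<Q$ and the levels $j\le J:=\log_2Q$. In the rest of this section the same letters denote the truncated operators, and $\widetilde U_\ell$ denotes the truncated right-hand side of Eq.~\eqref{eq:exact}. Appendix~\ref{app:trunc} shows that
\begin{equation}\label{eq:trunc}
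\|\widetilde U_\ell-U_\ell\|=\cO(2^{-Q}).
\end{equation}

Computing $\sd^{-1}$ to accuracy $\epsilon$ would bring back a register of $L$ bits. A crude reciprocal suffices if its error is fed back into the system. Let $b=\lceil\log_2(Q/\alpha)\rceil$ and
\begin{equation}
\sr=2^{-b}\lfloor2^b/\sd\rfloor,\qquad \se=1-\sr\sd=2^{-b}(2^b\bmod\sd).
\end{equation}
Then $0<\sr\le1$ and $0\le\se\le Q2^{-b}\le\alpha$. Since $1-\se-\sr\sA=\sr(\sd-\sA)$, we have exactly
\begin{equation}\label{eq:pre}
\widetilde U_\ell=1+\sC(1-\se-\sr\sA)^{-1}\sr\sB .
\end{equation}

\subsection{The LCU implementation\label{sec:lcu}}

\subsubsection{The controlled unitaries}

We store the direct sum $\psi\oplus y$ using a label register with $Q+2$ values, the registers $i,k,n$, and the system. Registers that a component does not use are set to zero. On this direct sum define
\begin{equation}
\mathsf M_0=\begin{pmatrix}1/2&\sC/2\\ \sr\sB&\se+\sr\sA_0\end{pmatrix},\qquad
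\mathsf M_j=\begin{pmatrix}0&0\\0&\sr\sA_j\end{pmatrix}\quad(1\le j\le J),
\end{equation}
and put $w_0=1-\sum_{j=1}^Jw_j\ge1-10\xi$. We construct unitaries $Y_j$ that block encode $\mathsf M_j/w_j$ exactly. They are products and linear combinations~\cite{GSLW} of off-diagonal calls, the encodings of $\theta_j/v_j$, and the following pieces.
\begin{enumerate}
\item A truncated shift of $n$ or $p$ is an increment with an overflow flag.
\item The truncated vector $\ket\eta$ has norm at most $2/\sqrt3$ and is a product state of $\log_2Q$ qubits. The same vector implements the sum over $p$.
\item A dyadic fraction held in a register is block encoded by comparing that register with a uniform superposition~\cite{Sanders}. This gives $\ell/T$, and hence $\hat x/\xi$ by Eq.~\eqref{eq:x}. It also gives $\sr$ and $2^b\se/Q$, after a reversible long division with $\cO(b^2)$ gates on $\cO(b)$ qubits.
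\item To encode $K^{-1}\sum_{k>k'}\ket k\bra{k'}$, prepare a second register in $\ket+$, flag the comparison, swap the two registers and undo the preparation.
\item The unitary $\e^{i\omega\delta\hat k}$ takes $2\log_2K$ diagonal calls.
\end{enumerate}
For $j\ge1$, the operator $\sr\sA_j/w_j$ is $i$ times the product of $\sr$, $\theta_j/v_j$, $\hat x/\xi$ and a shift of $p$. The operator $\mathsf M_0$ is a sum of a constant number of products, with total weight $1/2+\cO(\alpha)\le w_0$. We assign the leftover weight to an encoding of zero. For $\mu\le1$ we have $K=1$, so $Y_0$ contains no diagonal call.

Add a unary level register, and let $\ket w=\sum_{j=0}^J\sqrt{w_j}\ket j$. Let $\Pi_0$ project onto the states in which the level register is $\ket w$, the block-encoding ancillas are zero, and the remaining registers lie in the $\psi$ summand. Define $\Pi_1$ in the same way with the $y$ summand.

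\subsubsection{The loop}

Our circuit is a sequence of \emph{ticks}. It executes $Y_j$ once every $T_j$ ticks, where $T_0=1$ and $T_j=2^{j-1}T$ for $j\ge1$. To keep track of the waiting times we use a variable $\zeta$ whose power counts ticks:
\begin{equation}
Y(\zeta)=\sum_j\zeta^{T_j}\ket j\bra j\otimes Y_j .
\end{equation}
Repeating $Y$ until the state leaves the range of $\Pi_1$ produces
\begin{equation}\label{eq:W}
W(\zeta)=(1-\Pi_1)\big[Y+Y\Pi_1(1-\Pi_1Y\Pi_1)^{-1}\Pi_1Y\big](1-\Pi_1),\qquad Y=Y(\zeta).
\end{equation}
Define $Y^\sharp(\zeta)$ and $W^\sharp(\zeta)$ in the same way, with $Y_j^\dagger$ in place of $Y_j$.

Let $R=\rho^{1/T}$. Equations~\eqref{eq:small} and~\eqref{eq:v} give
\begin{equation}\label{eq:moment}
\sum_{j\ge1}w_jR^{3T_j}\le2\xi\Big(5\rho^3+\sum_{j\ge2}\rho^{-2^{j-1}}\Big)\le\frac{36}{\Lambda T}.
\end{equation}
On its range, $\Pi_1Y(\zeta)\Pi_1$ acts as $\zeta(\se+\sr\sA_0)+\sum_{j\ge1}\zeta^{T_j}\sr\sA_j$. For $|\zeta|\le R$ and large $\Lambda$ it follows that
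\begin{equation}\label{eq:gain}
\|\Pi_1Y(\zeta)\Pi_1\|\le\cO(\rho\alpha)+36/\Lambda\le1/2,
\end{equation}
and likewise for $Y^\sharp$. So $W$ and $W^\sharp$ are analytic on a neighborhood of this disk.

For $|\zeta|=1$ they are unitary on the range of $1-\Pi_1$, by the transduction argument of Ref.~\cite{BJY}. Indeed, take $\chi$ in that range and set $\chi'=(1-\Pi_1Y\Pi_1)^{-1}\Pi_1Y\chi$. Then $Y(\chi+\chi')=W\chi+\chi'$, and unitarity of $Y$ gives $\|W\chi\|=\|\chi\|$.

At $\zeta=1$ we have $W^\sharp=W^\dagger$, and Eq.~\eqref{eq:pre} gives $\Pi_0W\Pi_0=\widetilde U_\ell/2$, where we identify the range of $\Pi_0$ with the system. We therefore use oblivious amplitude amplification~\cite{Taylor}:
\begin{equation}\label{eq:S}
S_\ell(\zeta)=\Pi_0\,{\cal R}W(\zeta)\,{\cal R}W^\sharp(\zeta)\,{\cal R}W(\zeta)\,\Pi_0,\qquad{\cal R}=1-2\Pi_0 .
\end{equation}
This operator has the two properties we need:
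\begin{gather}
S_\ell(1)=\tfrac32\widetilde U_\ell-\tfrac12\widetilde U_\ell\widetilde U_\ell^\dagger\widetilde U_\ell=U_\ell+\cO(2^{-Q}),\label{eq:S1}\\
\|S_\ell(\zeta)\|\le R^{C_0}\quad\text{for }|\zeta|=R,\label{eq:SR}
\end{gather}
where $C_0$ is an absolute constant. The first follows by expanding the reflections and using Eq.~\eqref{eq:trunc}. The second is derived in Appendix~\ref{app:delay}.

\subsubsection{The clock}

Each branch carries a position counter $c$, a timer and a failure counter. The two counters are wide enough never to overflow. The positions $0\le c<4r$ form $r/T$ blocks of length $4T$, one for each frame. The first $3T$ positions of a block are \emph{working} positions, three consecutive ones for each $\ell=0,\dots,T-1$. The last $T$ are \emph{reset} positions. Tick number $\tau$ consists of the following unitary operations.
\begin{enumerate}
\item For each $j$ such that $T_j$ divides $\tau$, apply $Y_j$ conditioned on level $j$ and on $c$ being a working position. The value of $\ell$ is read from $c$, and $Y_j^\dagger$ is used at the middle position of each triple.
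\item If $T$ divides $\tau$, apply $\e^{-iD_0T\Delta t}$ conditioned on $c$ being a reset position.
\item At a working position with level $j$, increment the timer modulo $T_j$.
\item If the timer is zero, do the following in order. At a working position, apply ${\cal R}$. At the last position of a triple, increment the failure counter on the range of $1-\Pi_0-\Pi_1$. At every position, increment $c$ on the range of $1-\Pi_1$.
\end{enumerate}

Consider a component at a working position with timer zero and level $j$. It next undergoes operation 4 after exactly $T_j$ ticks. Exactly one of these tick numbers is divisible by $T_j$, so it receives $Y_j$ (or $Y_j^\dagger$) once, whenever it started. Its $\Pi_1$ part then repeats the process, and the rest moves on. Each working position thus implements ${\cal R}W(\zeta)$ or ${\cal R}W^\sharp(\zeta)$.

Restricting to failure count zero inserts $\Pi_0$ after each triple. A component in the range of $\Pi_0$ passes one non-working position per tick, so it receives $\e^{-iD_0T\Delta t}$ exactly once in each block. Let $G_h$ be the operator amplitude for going from $c=0$ to $c=4r$ in exactly $h$ ticks without failure. We have shown that $G_h$ does not depend on the starting tick, and that
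\begin{equation}\label{eq:G}
G(\zeta):=\sum_{h\ge0}G_h\zeta^h=\big[\zeta^T\e^{-iD_0T\Delta t}S_{T-1}(\zeta)\cdots S_0(\zeta)\big]^{r/T}.
\end{equation}

It remains to make branches with different $h$ interfere. Let $N_c=\lceil(1+C_0)r\rceil_2$. Start in the range of $\Pi_0$, with timer and failure counter zero, and with $c$ in the uniform superposition over $\{-4N_c+1,\dots,0\}$. Run $4N_c$ ticks. Then take the component in the range of $\Pi_0$, with timer and failure counter zero, and with $c$ in the uniform superposition over $\{4r+1,\dots,4r+N_c\}$.

A branch that starts at $c_0$ and finishes with duration $h$ ends at $c=4r+4N_c+c_0-h$. Unfinished branches have $c<4r$. The number of starting values that end in the final window is $N_c\lambda_h$, where
\begin{equation}\label{eq:lambda}
\lambda_h=1-\frac{(h-3N_c)_+-(h-4N_c)_+}{N_c},\qquad (x)_+=\max\{x,0\}.
\end{equation}
Each starting value contributes with amplitude $(4N_c\cdot N_c)^{-1/2}$. The circuit therefore block encodes $\widetilde U/2$, where $\widetilde U=\sum_h\lambda_hG_h$. We obtain $U_{\rm sim}$ from it by one round of oblivious amplitude amplification.

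\subsection{Algorithm cost}

We first bound the error. Each $S_\ell(1)$ is a contraction, so Eqs.~\eqref{eq:frames} and~\eqref{eq:S1} give
\begin{equation}
\|G(1)-\e^{-iHt}\|=\cO(r2^{-Q})=\cO(\epsilon/\Lambda).
\end{equation}
By Eq.~\eqref{eq:SR}, $\|G(\zeta)\|\le R^{(1+C_0)r}\le R^{N_c}$ for $|\zeta|=R$. For an integer $m\ge0$, Cauchy's formula gives
\begin{equation}
\Big\|\sum_h(h-m)_+G_h\Big\|=\Big\|\frac1{2\pi i}\oint_{|\zeta|=R}\frac{G(\zeta)\,d\zeta}{\zeta^m(\zeta-1)^2}\Big\|
\le R^{N_c-m}\frac{R}{R^2-1}\le\frac{R^{N_c-m}}{2\ln R}.
\end{equation}
Equation~\eqref{eq:par} implies $N_c\ln R\ge(r/T)\ln\rho\ge\Lambda L$. Using $m=3N_c$ and $m=4N_c$ in Eq.~\eqref{eq:lambda}, we find
\begin{equation}
\|\widetilde U-G(1)\|\le\frac{R^{-2N_c}}{N_c\ln R}\le\epsilon^{2\Lambda}.
\end{equation}
Hence $\|\widetilde U-\e^{-iHt}\|\le\epsilon/3$ for large $\Lambda$. If $\widetilde U$ is within $\epsilon'\le1/8$ of a unitary, one round of amplification of a block encoding of $\widetilde U/2$ implements that unitary with error at most $3\epsilon'$, ancillas included~\cite[Lemma 8]{CGWZ}. This proves the error bound.

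Next we evaluate the parameters. If $\Gamma t\ge L$, then $\rho=2$ and $TL\le\Gamma t$, so $r=\cO(\Gamma t)$. If $\Gamma t<L$, then $T=1$, $\ln\rho=\Theta(\ln(\e+L/(\Gamma t)))$ and $\rho^3\Gamma t=8\sqrt{L\Gamma t}=\cO(L/\ln\rho)$. In both cases
\begin{equation}\label{eq:counts}
r=\cO(q_*),\qquad \frac rT\ln\rho=\cO\big(\min\{1,\sqrt\mu\}\,\Gamma t+L\big).
\end{equation}
Since $Q\ge L$ and $r/(\Gamma t)=\cO(L)$, the quantities $b$, $\log\rho$ and $\nu_0+J$ are all $\cO(\log Q)$.

There are $\cO(r)$ ticks, and $Y_j$ is executed $\cO(r/T_j)$ times. Each execution makes $\cO(1)$ off-diagonal calls and $\sum_j1/T_j\le3$, which gives $\cO(q_*)$ such calls in total. The diagonal calls come from $Y_0$, the resets and the levels $j\ge1$. Their number is
\begin{equation}
\cO\Big(r\log_2K+\frac rT+\frac rT\sum_{j\ge1}\frac{\nu_0+j}{2^{j}}\Big)
=\cO\Big(r\log_2K+\frac rT\ln\rho\Big)=\cO(q_D).
\end{equation}

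Counters, comparisons, projector tests and divisions take $\cO(n_a+\log r+\log K+\log^2Q)$ gates per tick on average. The coefficient state of level $j$ takes $\cO(2^j\log\rho\,\log^2Q)$ gates, so these states take $\cO((r/T)\log\rho\,\log^3Q)$ gates in total. The terms $rn_a$ and $r\log K$ are absorbed in $q_*C_V$ and $q_DC_D$. Since $Q=\cO(\log(\Gamma t)+L)$, both $\log r$ and $\log^3Q$ are $\cO(\log(\Gamma t)+\log^3L)$. This gives Eq.~\eqref{eq:gates}. Finally, the registers hold $\cO(n_a+\log r+\log K+\log Q)$ qubits, which completes the proof of the main result.

\subsection{Optimality}

The weighted-path Hamiltonians behind the known $\Omega(q_*)$ query lower bound~\cite{BACS,BCK,QSP} have $D_0=0$ and $M=2$. The number of off-diagonal calls is therefore optimal.

For diagonal calls we prove the following in Appendix~\ref{app:lower}. Let $\gamma=\min\{\Gamma,\Delta E\}$, and let $t\sqrt{\Gamma\gamma}$ exceed an absolute constant. Consider any algorithm that achieves error $\epsilon$ for all Hamiltonians obeying the bounds $\Gamma$ and $\Delta E$, and that accesses $D_0$ only through diagonal calls. In the worst case it makes
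\begin{equation}\label{eq:lower}
\Omega\Big(t\sqrt{\Gamma\gamma}+\frac{L}{\ln(\e+L/(\gamma t))}\Big)
\end{equation}
such calls. This holds even if $V$ is known completely, all other gates are free, and the duration of each call is held in a quantum register.

For $\mu=\cO(1)$ and $t\sqrt{\Gamma\Delta E}\ge L$, one circuit thus attains both optimal call counts up to constants. At higher precision, and for $t\Delta E\ge1$, its diagonal count is within a factor $\cO(\log L)$ of optimal.

\section{Examples\label{sec:ex}}

We revisit the two models of Ref.~\cite{KH}. The counts quadratic in the system size given there leave out the gates inside the diagonal evolutions. We include those gates for every method, with $D_0$ exponentiated term by term.

\subsection{The Rydberg atom Hamiltonian}

For $N$ atoms with detuning $\delta_0$, distances $r_{ij}$ and $n_i=(1+Z_i)/2$,
\begin{equation}
V=\frac12\sum_i\Omega_iX_i,\qquad D_0=-\frac{\delta_0}2\sum_iZ_i+\sum_{i<j}\frac{C_6}{r_{ij}^6}n_in_j .
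\end{equation}
Here $\Gamma=N\bar\Omega/2$, where $\bar\Omega$ is the mean of $|\Omega_i|$, and $C_V=\cO(N)$, $C_D=\cO(N^2)$. We may take $\Delta E=|\delta_0|+\max_i\sum_{j\ne i}|C_6|/r_{ij}^6$, which stays bounded as $N$ grows at fixed minimum spacing. For $\Delta E\le\Gamma$, Eq.~\eqref{eq:gates} gives
\begin{equation}
\cO\big(N^{5/2}t\sqrt{\bar\Omega\Delta E}+N^2\bar\Omega t+N^2L+G_{\rm aux}\big)
\end{equation}
gates. Both earlier rows of Table~\ref{tab} give $N^3\bar\Omega t$ multiplied by at least $Q_0$ or $b_0$. At fixed couplings, the leading term improves by $\sqrt N$ and by that logarithmic factor. In the strong blockade regime $\Delta E>\Gamma$, the dependence on $C_6$ is logarithmic.

\subsection{Dipolar fermions in optical lattices}

Consider fermions on $N$ sites of a cubic lattice of dimension at most three, with nearest-neighbor hopping $t_{\rm h}$, on-site interaction $U$ and dipolar interactions of strength $C_{\rm dd}$. After the Jordan--Wigner transformation all interactions are diagonal, so $\Gamma=\cO(N|t_{\rm h}|)$ and $C_D=\cO(N^2)$. The hopping terms and their $Z$ strings can be selected with $C_V=\cO(N)$ gates~\cite{Babbush}. Moving one particle changes the energy by $\cO(|U|+|C_{\rm dd}|\max_i\sum_{j\ne i}r_{ij}^{-3})$. In one and two dimensions this is bounded, and at fixed couplings the gate count is $\cO(N^{5/2}t+N^2L+G_{\rm aux})$. In three dimensions the first term gains a factor $\sqrt{\log N}$.

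These comparisons are among methods that use only the PMR structure. Product formulas that also exploit locality can scale better in $N$~\cite{Trotter}, although their bounds grow polynomially with the interaction strength and multiplicatively with the precision.

\section{Summary and conclusions\label{sec:sum}}

We have shown that the diagonal and off-diagonal parts of a Hamiltonian can be accessed at different rates. For $\Delta E\le\Gamma$ the optimal rates are $\sqrt{\Gamma\Delta E}$ and $\Gamma$, and a single circuit attains both with an additive cost for precision. At fixed Hamiltonian and time, its gate count grows as $L\log^3L$ and its ancilla count as $\log L$. The corresponding bounds from Refs.~\cite{CGJ,GJ} are $L^2/\log L$ and $L$. There is no conflict with the ancilla lower bound of Ref.~\cite{CGJ}, which concerns an oracle that samples a general Lipschitz Hamiltonian on a grid.

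The improvement is asymptotic. We have not optimized the constants, and the circuit has more control logic than that of Ref.~\cite{KH}, so we make no claim about which is cheaper on small devices. Two gaps in the diagonal count remain open: the logarithmic factor between the precision terms of Eqs.~\eqref{eq:qD} and~\eqref{eq:lower}, and whether the factor $\log\mu$ is necessary when $\Delta E\gg\Gamma$.

\appendix

\section{Notes on the phase expansion\label{app:phases}}

Let $X$ be a sum of independent random variables containing, for each $\nu\ge1$, exactly $2^\nu$ terms uniform on $[-\nu^{-2}2^{-\nu},\nu^{-2}2^{-\nu}]$. Then $X$ is symmetric, has a density, and obeys $|X|\le\pi^2/6<\pi-1$. Let $\sigma$ be the $2\pi$-periodic function equal to $x$ on $(-\pi,\pi]$, and set $F(x)=\mathbb E\,\sigma(x+X)$. This function is continuous. For $|x|\le1$ the argument $x+X$ stays in $(-\pi,\pi)$, so $F(x)=x$.

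The sine coefficients of $\sigma$ are $2(-1)^{m+1}/m$, and averaging multiplies them by $\mathbb E\,\e^{imX}$. With $\operatorname{sinc}x=\sin x/x$,
\begin{equation}
a_m=\frac{2(-1)^{m+1}}m\prod_{\nu\ge1}\Big[\operatorname{sinc}\frac{m}{\nu^22^\nu}\Big]^{2^\nu}.
\end{equation}
Keeping only factor $\nu$ gives $|a_m|\le(2/m)\,[m_\nu/(2m)]^{2^\nu}$. Hence
\begin{equation}
\sum_{m>m_\nu}|a_m|\le\int_{m_\nu}^\infty\Big(\frac{m_\nu}{2m}\Big)^{2^\nu}\frac{2\,dm}{m}=2^{1-\nu}\,2^{-2^\nu}\le2^{-2^\nu}.
\end{equation}
Since $m_1=4$, the full sum is at most $2(1+\frac12+\frac13+\frac14)+\frac14<5$. The series therefore converges absolutely to $F$, which proves Eq.~\eqref{eq:F}.

\section{Derivation of the truncation bound\label{app:trunc}}

In this appendix $\sA$ is untruncated, $\|\psi\|=1$, and $y=(\sd-\sA)^{-1}\sB\psi$. Let $\mathsf Z$ be the diagonal weight $2^{n+p}$, with $p=0$ on $y_*$. Conjugation by $\mathsf Z$ doubles each shift of $n$ or $p$. It turns the evaluation weights $2^{-n}$ and $2^{-p}$ into $4^{-n}$ and $4^{-p}$. Thus $\|\mathsf Z\sA\mathsf Z^{-1}\|=\cO(\alpha+\xi)\le1/2$. Moreover $\mathsf Z\sB=\sB$, and $\mathsf Z$ commutes with $\sd\ge1$. The Neumann series for $y$ then gives $\|\mathsf Zy\|\le2\|\sB\|\le1$. If $\Theta$ projects onto $n,p<Q$, it follows that $\|(1-\Theta)y\|\le2^{-Q}$.

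Let $\sA'=\sum_{j\le J}\sA_j$. By Eq.~\eqref{eq:v}, $\|\sA-\sA'\|\le2\xi\rho^{-4Q}\le2^{-Q}$. The truncated solution obeys $(\sd-\Theta\sA'\Theta)\tilde y=\sB\psi$. Subtracting this from the projected exact equation gives
\begin{equation}
(\sd-\Theta\sA'\Theta)(\Theta y-\tilde y)=\Theta\sA(1-\Theta)y+\Theta(\sA-\sA')\Theta y .
\end{equation}
The right side is $\cO(2^{-Q})$, and the operator on the left has an inverse of norm at most $2$. Hence $\|y-\tilde y\|=\cO(2^{-Q})$. Since $(U_\ell-\widetilde U_\ell)\psi=\sC(y-\tilde y)$, Eq.~\eqref{eq:trunc} follows.

\section{Derivation of the delay bound\label{app:delay}}

Let $f=\sum_{j=0}^Jw_jR^{3T_j}\ge1$. We have $R^4-R^3\ge R-1\ge(\ln2)/T$, so Eq.~\eqref{eq:moment} gives $f\le R^4$ for large $\Lambda$. We compare $S_\ell(\zeta)$ at $|\zeta|=R$ with $S_\ell(\zeta/R)$. The latter is a contraction, because $W$ and $W^\sharp$ are unitary on the unit circle.

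Insert Eq.~\eqref{eq:W} into Eq.~\eqref{eq:S}, and expand every factor $1-\Pi_1$ and ${\cal R}=1-2\Pi_0$. The result is a fixed finite sum with numerical coefficients. Each term is a product of at most $m$ factors, for an absolute constant $m$. The factors are of two kinds.

A factor of the first kind is a string of $d$ operators $Y$ or $Y^\sharp$ between two projectors from $\{\Pi_0,\Pi_1\}$. Here $d\le3$, since the copies of $Y$ within one $W$ are separated by $\Pi_1$. Both projectors contain $\ket w\bra w$, and the string preserves $j$. The factor therefore equals
\begin{equation}
\ket w\bra w\otimes\sum_jw_j\zeta^{dT_j}X_j
\end{equation}
for contractions $X_j$ that do not depend on $\zeta$. Its norm at $\zeta/R$ is at most $1$. It changes by at most $\sum_jw_j(R^{dT_j}-1)\le f-1$ between $\zeta/R$ and $\zeta$.

A factor of the second kind is $(1-\Pi_1Y\Pi_1)^{-1}$ or its $\sharp$ version. By Eq.~\eqref{eq:gain} its norm is at most $2$ at both points. By the resolvent identity and the previous estimate, it changes by at most $4(f-1)$.

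Each product thus changes by at most $[2+4(f-1)]^m-2^m\le2^m(f^{2m}-1)$. Summing the terms and applying Bernoulli's inequality gives, for an absolute constant $C\ge1$,
\begin{equation}
\|S_\ell(\zeta)\|\le1+C(f^{2m}-1)\le f^{2mC}\le R^{8mC}.
\end{equation}
This is Eq.~\eqref{eq:SR} with $C_0=8mC$.

\section{Derivation of the lower bound\label{app:lower}}

Let $N_D$ be the number of diagonal calls. We prove the two terms of Eq.~\eqref{eq:lower} separately. Symbols introduced here are local to this appendix.

\subsection{Dependence on time}

We encode unstructured search in $D_0$ and analyze the dynamics through zero-energy states, in the spirit of Ref.~\cite{FGG}. Let $w$ be the smallest odd integer with $w\ge\max\{3,\sqrt{2\Gamma/\gamma}\}$, so that $w\le4\sqrt{\Gamma/\gamma}$. Set
\begin{equation}
B=\frac\Gamma w,\qquad\lambda=\frac{B}{\sqrt{w^2-1}},\qquad k_0=\frac{w-1}2,\qquad
p_0=2^{-w}\binom w{k_0},\qquad\beta=\frac{B}{3\pi\sqrt{p_0}} .
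\end{equation}
The system consists of a flag qubit, an index register whose dimension $n$ is a power of two, and $w$ spins. Let $H_x=(B/2)\sum_{i=1}^wX_i$. Let $\hat N$ be the Hamming weight of the spins, $\ket{\bf0}$ their all-zero state, and $\ket+$ the uniform state of the index register. Take
\begin{equation}
V=\ket1\bra1\otimes1\otimes H_x+\beta\,X\otimes\ket+\bra+\otimes\ket{\bf0}\bra{\bf0},
\end{equation}
and either $D_0=0$, or $D_0=\lambda\,1\otimes\ket a\bra a\otimes\hat N$ for an unknown marked index $a$.

The projector $\ket+\bra+$ is the average of all $n$ Pauli-$X$ strings on the index register. So $V$ has a PMR form with off-diagonal norm $wB/2+\beta$, which is at most $\Gamma$ because $p_0\ge1/(w+1)$. A spin flip changes the energy by at most $\lambda\le2\Gamma/w^2\le\Delta E$. The other transitions occur only at $\hat N=0$, where they leave the energy unchanged. The initial state is $\ket\phi=\ket{0,+,{\bf0}}$.

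\emph{No marked index.} Since $w$ is odd, $H_x$ is invertible. Let $\chi=H_x^{-1}\ket{\bf0}$. The operator $H_x$ reverses the parity of $\hat N$, so $\chi$ is orthogonal to $\ket{\bf0}$. Consequently $V$ annihilates $\ket\phi-\beta\ket{1,+}\chi$. Moreover
\begin{equation}
\beta^2\|\chi\|^2=\beta^2\sum_{k=0}^w\frac{2^{-w}\binom wk}{B^2(k-w/2)^2}\le\frac{\beta^2p_0\pi^2}{B^2}=\frac19 .
\end{equation}
Thus $\ket\phi$ has weight at least $9/10$ in the kernel of $H$, and $\operatorname{Re}\bra\phi\e^{-iHs}\ket\phi\ge4/5$ for all $s$.

\emph{Marked index $a$.} The operator $H_x+\lambda\hat N$ is a sum of identical single-spin terms with eigenvalues $\lambda(1\pm w)/2$. It vanishes when exactly $k_0$ spins are in the upper eigenstate. In the state $\ket0$, a spin is in the upper eigenstate with probability $(1-1/w)/2$. Hence the projection $u$ of $\ket{\bf0}$ onto the kernel obeys
\begin{equation}
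\|u\|^2=p_0\Big(1-\frac1{w^2}\Big)^{k_0}\Big(1+\frac1w\Big)\ge p_0\Big(1-\frac1{2w}\Big)\Big(1+\frac1w\Big)\ge p_0 .
\end{equation}
We have $H\ket{1,a}u=\beta n^{-1/2}\|u\|^2\ket\phi$. Therefore $\ket\phi=Hv$ for a vector with $\|v\|\le3\pi\sqrt n/B$, and
\begin{equation}
\Big\|\frac1t\int_0^t\e^{-iHs}\ket\phi\,ds\Big\|=\frac{\|(\e^{-iHt}-1)v\|}t\le\frac{6\pi\sqrt n}{Bt}.
\end{equation}
Let $n$ be the largest power of two with $\sqrt n\le Bt/(30\pi)$. Then $\operatorname{Re}\bra\phi\e^{-iHs}\ket\phi\le1/5$ at some $s\le t$. By symmetry the same $s$ works for every $a$. Multiplying all the Hamiltonians by $s/t$ preserves the bounds $\Gamma$ and $\Delta E$ and moves this separation to time $t$.

The exact final states in the two cases are at distance at least $3/5$. For $\epsilon\le1/10$, the outputs $\Psi_a$ and $\Psi_\emptyset$ of the algorithm are thus at distance at least $2/5$. We finish with the hybrid argument~\cite{BBBV}. Whatever its duration, a diagonal call in the marked case differs from the identity only on the range of the projector $\Pi_a$ onto index $a$. Let $\psi_i$ be the state before call $i$ in the unmarked case. Then $\|\Psi_a-\Psi_\emptyset\|\le2\sum_i\|\Pi_a\psi_i\|$, and the Cauchy--Schwarz inequality gives $\sum_a\|\Psi_a-\Psi_\emptyset\|^2\le4N_D^2$. Hence $N_D\ge\sqrt n/5=\Omega(Bt)=\Omega(t\sqrt{\Gamma\gamma})$.

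\subsection{Dependence on precision}

We adapt the weighted path of Refs.~\cite{BACS,BCK} so that the input enters only through $D_0$. Let $n=\lfloor L/(2\ln(\e+2L/(\gamma t)))\rfloor$, and assume $n\ge1$, since otherwise the previous bound suffices. Put $\gamma'=\min\{\gamma/2,n/t\}$ and $\gamma_i=\gamma'\sqrt{i(2n-i)}/n\le\gamma'$. For $x\in\{\pm1\}^n$, define on $\mathbb C^n\otimes\mathbb C^2$
\begin{equation}
D_0=\sum_{m=1}^nx_m\gamma_{2m-1}\ket m\bra m\otimes Z,\qquad
V=\sum_{m=1}^{n-1}\gamma_{2m}\ket{m+1}\bra m\otimes\ket+\bra-+\text{h.c.},
\end{equation}
where $\ket\pm$ are the eigenstates of $X$. Since $\ket+\bra-=(Z+XZ)/2$, the off-diagonal norm is at most $2\gamma'\le\Gamma$. All energy differences are at most $2\gamma'\le\Delta E$.

In the basis $\ket{1,+},\ket{1,-},\dots,\ket{n,-}$, the Hamiltonian is a path. Up to the signs $x_m$ on alternate links, it equals $(2\gamma'/n)J_x$ for spin $n-1/2$. Therefore
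\begin{equation}
\bra{n,-}\e^{-iHt}\ket{1,+}=\big[-i\sin(\gamma't/n)\big]^{2n-1}x_1\cdots x_n .
\end{equation}
The modulus exceeds $[2+4n/(\gamma t)]^{-2n}\ge\epsilon$. The corresponding amplitude of the algorithm is within $\epsilon$ of this value for every $x$, so its coefficient of $x_1\cdots x_n$ is nonzero. Each diagonal call has matrix elements of degree at most one in $x$, so that amplitude has degree at most $N_D$~\cite{Beals}. Hence $N_D\ge n$.

\begin{thebibliography}{99}
\bibitem{Lloyd} S. Lloyd, Science \textbf{273}, 1073 (1996).
\bibitem{Trotter} A. M. Childs, Y. Su, M. C. Tran, N. Wiebe, and S. Zhu, Phys. Rev. X \textbf{11}, 011020 (2021).
\bibitem{Taylor} D. W. Berry, A. M. Childs, R. Cleve, R. Kothari, and R. D. Somma, Phys. Rev. Lett. \textbf{114}, 090502 (2015).
\bibitem{QSP} G. H. Low and I. L. Chuang, Phys. Rev. Lett. \textbf{118}, 010501 (2017).
\bibitem{GSLW} A. Gily\'en, Y. Su, G. H. Low, and N. Wiebe, in \emph{Proc. 51st STOC} (2019), p. 193.
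\bibitem{LW} G. H. Low and N. Wiebe, Hamiltonian simulation in the interaction picture, arXiv:1805.00675.
\bibitem{KH21} A. Kalev and I. Hen, Quantum \textbf{5}, 426 (2021).
\bibitem{KH} A. Kalev and I. Hen, A simple quantum simulation algorithm with near-optimal precision scaling, arXiv preprint (December 2024).
\bibitem{CGWZ} B. Chen, M. Gao, X. Wang, and S. Zhou, Time-dependent Hamiltonian simulation with optimal query complexity, arXiv:2608.06094.
\bibitem{CGJ} B. Chen, M. Gao, Z. Ji, T. Li, X. Wang, and S. Zhou, Gate-efficient implementation of the query-optimal time-dependent Hamiltonian simulation, arXiv:2608.30629.
\bibitem{GJ} M. Gao and Z. Ji, Free-reflection quantum signal processing, arXiv:2612.21570.
\bibitem{BJY} A. Belovs, S. Jeffery, and D. Yolcu, Taming quantum time complexity, Quantum \textbf{8}, 1444 (2024).
\bibitem{Low} G. H. Low, Multivariate quantum signal processing, arXiv:2610.01125.
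\bibitem{An} D. An, D. Dong, C. Shao, Y. Zhang, and C. Zhao, Transducer-based linear combination of unitaries: theory and applications, arXiv:2609.40073.
\bibitem{Zeng} P. Zeng, J. Sun, L. Jiang, and Q. Zhao, PRX Quantum \textbf{6}, 010359 (2025).
\bibitem{Wang} X. Wang \emph{et al.}, Trotter error compensation with polylogarithmic precision and nested-commutator scaling without ancillas, arXiv:2607.11856.
\bibitem{Babbush} R. Babbush \emph{et al.}, Phys. Rev. X \textbf{8}, 041015 (2018).
\bibitem{AGGW} J. van Apeldoorn, A. Gily\'en, S. Gribling, and R. de Wolf, Quantum \textbf{4}, 230 (2020).
\bibitem{Ingham} A. E. Ingham, J. London Math. Soc. \textbf{9}, 29 (1934).
\bibitem{SBM} V. V. Shende, S. S. Bullock, and I. L. Markov, IEEE Trans. Comput.-Aided Des. \textbf{25}, 1000 (2006).
\bibitem{BCOW} D. W. Berry, A. M. Childs, A. Ostrander, and G. Wang, Commun. Math. Phys. \textbf{356}, 1057 (2017).
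\bibitem{Sanders} Y. R. Sanders, G. H. Low, A. Scherer, and D. W. Berry, Phys. Rev. Lett. \textbf{122}, 020502 (2019).
\bibitem{BACS} D. W. Berry, G. Ahokas, R. Cleve, and B. C. Sanders, Commun. Math. Phys. \textbf{270}, 359 (2007).
\bibitem{BCK} D. W. Berry, A. M. Childs, and R. Kothari, in \emph{Proc. 56th FOCS} (2015), p. 792.
\bibitem{FGG} E. Farhi, J. Goldstone, and S. Gutmann, Theory Comput. \textbf{4}, 169 (2008).
\bibitem{BBBV} C. H. Bennett, E. Bernstein, G. Brassard, and U. Vazirani, SIAM J. Comput. \textbf{26}, 1510 (1997).
\bibitem{Beals} R. Beals, H. Buhrman, R. Cleve, M. Mosca, and R. de Wolf, J. ACM \textbf{48}, 778 (2001).
\end{thebibliography}
\end{document}
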